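\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\ccat}{{\rm ccat}}
\newcommand{\Cat}{{\rm Cat}}
\newcommand{\id}{{\rm id}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Lamplighter groups and the values of ${\rm Cat}(X,\xi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lusternik--Schnirelmann theory of closed one-forms attaches three numbers
$\cat(X,\xi)\le\cat^1(X,\xi)\le\Cat(X,\xi)$ to a finite complex $X$ and a class
$\xi\in H^1(X;\R)$. Farber and Sch\"utz proved that the first two can be
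arbitrarily far apart and left open whether the last two ever differ. We show
that every triple $1\le a\le b\le c$ with $b\ge2$ occurs as their values. We also
construct closed smooth manifolds with $\cat^1\le3$ and $\Cat$ arbitrarily
large, and we separate these invariants from their controlled versions. The
proofs combine a new cup-length estimate with a construction in the group ring
of the lamplighter group.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the relations between the homotopy invariants
\begin{equation}\label{all}
\cat(X,\xi)\le\cat^1(X,\xi)\le\Cat(X,\xi)
\end{equation}
of a finite cell complex $X$ and a class $\xi\in H^1(X;\R)$. They were introduced
for the study of zeros of closed one-forms and of recurrence in flows, see
\cite{F1}, \cite{F2}, \cite{F3}, \cite{FK}. Each counts the null-homotopic open
sets needed to cover $X$ outside a set $F$ which can be moved far with respect
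to $\xi$. For $\cat$ the set $F$ may depend on the distance. For $\cat^1$ one set
must serve for all distances, and for $\Cat$ one homotopy must do so.

M. Farber and D. Sch\"utz \cite{FS} found a cohomological lower bound for
$\cat^1(X,\xi)$ and deduced that $\cat^1-\cat$ is unbounded on products of
surfaces. They pointed out that they had no example with $\cat^1\ne\Cat$. We know
of none in the later literature either; see \cite{FS2}, \cite{FGS} for surveys
and \cite{Fu} for a recent application of the theory.

Our main result, Theorem \ref{triples}, says that for any integers
$1\le a\le b\le c$ with $b\ge2$ there is a connected finite complex with
\[
\cat(X,\xi)=a,\qquad \cat^1(X,\xi)=b,\qquad \Cat(X,\xi)=c .
\]
Thus both differences in (\ref{all}) can be prescribed at once, and no function
of $\cat^1$ bounds $\Cat$. The last statement remains true for closed smooth
manifolds, which are the setting of the dynamical applications (Theorem
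\ref{manifold}). We also treat the controlled invariants $\ccat$ of \cite{FS1}
and $\ccat^1$ of \cite{FS}, and show that $\ccat-\cat$, $\ccat^1-\cat^1$ and
$\Cat-\ccat^1$ are all unbounded.

The triples $(0,0,0)$ and $(1,1,1)$ also occur, and $a=0$ forces $c=0$. So the
list of possible values of (\ref{all}) is determined except for the family
$(1,1,c)$ with $c\ge2$, which we do not decide. The last assertion of Theorem
\ref{estimate} shows that our method of separating the invariants cannot reach
this family.

In Part I we prove a lower bound for $\ccat^1(X,\xi)$, and hence for
$\Cat(X,\xi)$, which fails for $\cat^1(X,\xi)$. It measures how far a cycle must
travel in the wrong direction before it can be moved to infinity. This quantity
is a relative of the boundary depth of M. Usher, who proved that boundary depth
is finite for abelian coverings \cite{U}. The estimates of \cite{FS1} and
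\cite{FS} use abelian coverings; we need non-abelian ones.

In Part II we construct elements with infinite depth in the group ring of the
lamplighter group. We use the decomposition of lamplighter operators into finite
blocks, known from work of W. Dicks and T. Schick \cite{DS} following
R. Grigorchuk and A. \.Zuk \cite{GZ}. Very small eigenvalues on long blocks were
exploited in $L^2$-theory by \L. Grabowski \cite{Gr}; here they are small
$t$-adically. We then turn chain complexes into spaces by a relative form of an
argument of J. H. C. Whitehead \cite{W}.

Part III contains the calculations. The parts are related as follows:
\[
\mbox{Part I}\ \longrightarrow\ \mbox{Part III}\ \longleftarrow\ \mbox{Part II}.
\]

\specialsection*{\bf Part I: Moving homology classes with control}

\section{Basic definitions}

Let $X$ be a connected finite cell complex and $\omega$ a continuous closed
1-form representing $\xi$, see \cite{F1}.

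\begin{definition}
A map $f:A\to X$ is \emph{$N$-movable} if there is a homotopy $f_\tau$,
$\tau\in[0,1]$, with $f_0=f$, such that the integral of $\omega$ along every
track $\tau\mapsto f_\tau(x)$ is at most $-N$. The homotopy has \emph{control
$C$} if the integrals along all initial segments of tracks are at most $C$. The
map is \emph{weakly movable} if it is $N$-movable for every $N$. It is
\emph{strongly movable} if there is a homotopy $f_\tau$, $\tau\in[0,\infty)$,
with $f_0=f$, for which the integrals over $[0,\tau]$ tend to $-\infty$ uniformly
on $A$. For a subset of $X$ these terms refer to the inclusion.
\end{definition}

\begin{definition}
Consider open covers
\begin{equation}\label{cover}
X=F\cup U_1\cup\dots\cup U_k
\end{equation}
with every $U_i\to X$ null-homotopic. Each invariant below is the least $k$ for
which the condition next to it holds.
\begin{itemize}
\item $\cat(X,\xi)$: for every $N$ there is a cover with $F$ $N$-movable.
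\item $\ccat(X,\xi)$: the same, with control independent of $N$.
\item $\cat^1(X,\xi)$: there is a cover with $F$ $N$-movable for every $N$.
\item $\ccat^1(X,\xi)$: the same, with control independent of $N$.
\item $\Cat(X,\xi)$: there is a cover with $F$ strongly movable.
\end{itemize}
\end{definition}

\begin{remark}
The definitions in \cite{FS} are worded with a closed movable set, while the
proof of \cite[Theorem 7]{FS} uses an open one. We use open sets throughout. In
\cite{F2} the definition of $\Cat$ requires strong movability for both $\xi$ and
$-\xi$. That version differs from the others simply because it is symmetric in
$\xi$, so we use the smaller, one-sided version. Our upper bounds for $\Cat$ come
from homotopies which can be run in both directions. Hence the theorems of Part
III hold for either version.
\end{remark}

One has $\cat\le\ccat\le\ccat^1$ and $\cat^1\le\ccat^1\le\Cat$. For the last
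inequality, shrink $F$ so that its closure lies in the original set. If
$\cat(X,\xi)=0$ then $\id_X$ is $1$-movable, and iteration gives $\Cat(X,\xi)=0$.

Integrals along the tracks of a fixed homotopy of a compact space are bounded.
So for compact $A$ weak movability of $A\to X$ depends only on its homotopy
class and on $\xi$. Also, suppose that $\alpha:X\to X'$ and $\beta:X'\to X$
satisfy $\beta\alpha\simeq\id$. Pulling covers back by $\alpha$ shows that each
invariant of $(X,\xi)$ is at most the same invariant of $(X',\beta^*\xi)$. This
applies in particular to retracts and to homotopy equivalences.

\begin{lemma}\label{layers}
Let $A=X_0\subset X_1\subset\dots\subset X_k=X$ be subcomplexes with each
$X_i-X_{i-1}$ null-homotopic in $X$. Then there is a cover (\ref{cover}) such
that the closure of $F$ deforms into $A$.
\end{lemma}

\begin{proof}
Choose retractions $\rho_i$ of open neighborhoods of $X_i$ onto $X_i$ which are
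homotopic in $X$ to the inclusions. Put $U_i=\rho_i^{-1}(X_i-X_{i-1})$, and let
$F$ be a small neighborhood of $A$.
\end{proof}

The next lemma is needed only in \S\ref{sec:man}.

\begin{lemma}\label{glue}
Let $(V,V_0)$ be a finite CW pair, $A$ a compact space, $g:V_0\to A$ a map, and
$f:A\cup_gV\to X$ a map with $f|_A$ weakly movable. Suppose that for every $N$
the identity of $V$ is $N$-movable with respect to $f^*\omega$ by a homotopy
which preserves $V_0$ and has control $C$ on $V_0$, where $C$ is independent of
$N$. Then $f$ is weakly movable.
\end{lemma}

\begin{proof}
Move $f|_A$ by $N+C$ and extend to a homotopy from $f$ to a map $f'$. Its
integrals are bounded above by some $C_N$. Let $k_\tau$ move $\id_V$ by $N+C_N$
as in the hypothesis. On the double mapping cylinder
$A\cup(V_0\times[0,1])\cup V$ consider the map given by $f'$ on $A$, by
$f'gk_\tau$ on $V_0\times\tau$, and by $f'k_1$ on $V$. Let $c$ be the collapse
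onto $A\cup_gV$. Applying first $k_\tau$ and then the homotopy $f\simeq f'$, we
deform $fc$ to this map, and all integrals are at most $-N$. As $c$ is a
homotopy equivalence, $f$ is weakly movable.
\end{proof}

\section{The main estimate}

Let $\bar X\to X$ be a regular covering on which $\omega$ becomes $dh$. Write
$\bar V$ for the preimage of $V\subset X$, and
$\bar V_\lambda=\bar V\cap\{h<\lambda\}$. Homology has integer coefficients. Fix
a product $u=u_1\cup\dots\cup u_m$ of $m\ge0$ classes of positive degree in
$H^*(X;\Z)$. We denote its pullbacks by $u$ too. The following is a form of the
usual cup-length argument, compare \cite[Theorem 2]{FS}.

\begin{lemma}\label{cap}
Let $X=V\cup U_1\cup\dots\cup U_m$ be an open cover with each $U_i$
null-homotopic in $X$. For open $O\subset\bar X$, the map
$u\cap:H_*(O)\to H_*(O)$ factors through $H_*(O\cap\bar V)$, naturally with
respect to inclusions.
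\end{lemma}

\begin{proof}
Put $U=\bigcup U_i$ and lift $u$ to $u'\in H^*(X,U)$. The required map is
\[
H_*(O)\to H_*(O,O\cap\bar U)\cong H_*(O\cap\bar V,O\cap\bar V\cap\bar U)
\xrightarrow{u'\cap}H_*(O\cap\bar V).\qedhere
\]
\end{proof}

Taking $V=F$ and moving the resulting cycle, we obtain:

\begin{corollary}\label{easy}
Let $w\in H_*(\bar X_\lambda)$. If $\cat(X,\xi)\le m$, then $u\cap w$ is
homologous in $\bar X$ to a cycle in $\bar X_{-N}$ for every $N$. If
$\Cat(X,\xi)\le m$, then $u\cap w$ bounds an infinite chain with finitely many
simplices outside each $\bar X_{-N}$.
\end{corollary}

\begin{definition}
A subset of $H_*(\bar X_\lambda)$ is \emph{uniformly movable} if there is
$C\ge\max(\lambda,0)$ such that all its elements map to zero in
$H_*(\bar X_C,\bar X_{-N})$ for all $N>0$.
\end{definition}

\begin{theorem}\label{estimate}
Let $\mathcal W\subset H_*(\bar X_\lambda)$ be a subset such that
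$u\cap\mathcal W$ is not uniformly movable. Then $\ccat(X,\xi)\ge m+1$. If
moreover all elements of $\mathcal W$ vanish in $H_*(\bar X)$, then
\[
\ccat^1(X,\xi)\ge m+2\qquad\mbox{and}\qquad\cat^1(X,\xi)\ge2 .
\]
\end{theorem}

\begin{proof}
Suppose that $\ccat(X,\xi)\le m$. By Lemma \ref{cap}, for each of the covers in
the definition the classes $u\cap w$ come from $H_*(\bar F_\lambda)$. The
controlled homotopies show that they are uniformly movable, a contradiction.

For the other assertions consider an open set $V=F\cup U_0$, where the closure
of the open set $U_0$ lies in a null-homotopic open set. We claim that there is
$C_1$ with the following property for all $\mu$:

\smallskip
$(*)$ \emph{If a class in $H_*(\bar V_\mu)$ vanishes in $H_*(\bar V,\bar F)$,
then its image in $H_*(\bar V_{\mu+C_1})$ comes from $H_*(\bar F_{\mu+C_1})$.}
\smallskip

\noindent Indeed, $\bar U_0$ is a disjoint union of open sheets, the translates
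of one relatively compact set. Let $C_1$ exceed the oscillation of $h$ on a
sheet, and let $S\subset\bar V_{\mu+C_1}$ be the union of the sheets meeting
$\bar X_\mu$. By excision, $H_*(\bar V_\mu,\bar F_\mu)\to H_*(\bar V,\bar F)$
factors through $H_*(S,S\cap\bar F)$, which is a direct summand of
$H_*(\bar V,\bar F)$. So the class vanishes in $H_*(S,S\cap\bar F)$, and hence
in $H_*(\bar V_{\mu+C_1},\bar F_{\mu+C_1})$. This proves $(*)$.

Suppose that a cover $F,U_0,\dots,U_m$ shows $\ccat^1(X,\xi)\le m+1$. Shrink
$U_0$ so that $(*)$ applies. By Lemma \ref{cap}, $u\cap w$ comes from a class in
$H_*(\bar V_\lambda)$, and by naturality this class vanishes in $H_*(\bar V)$. By
$(*)$ it is homologous in $\bar X_{\lambda+C_1}$ to a cycle in
$\bar F_{\lambda+C_1}$. Again $u\cap\mathcal W$ is uniformly movable.

Finally suppose that $X=F\cup U_0$ with $F$ weakly movable. After shrinking both
sets, $(*)$ holds with $V=X$, and $F$ is $(C_1+1)$-movable with some control
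$C_2\ge0$. A cycle in $\bar F_\mu$ is then homologous in $\bar X_{\mu+C_2}$ to a
cycle in $\bar X_{\mu-C_1-1}$. The latter vanishes in $H_*(\bar X,\bar F)$, so
by $(*)$ it is homologous in $\bar X_{\mu-1}$ to a cycle in $\bar F_{\mu-1}$. By
iteration, the image of $H_*(\bar F_\mu)$ is uniformly movable. By $(*)$ so is
$\mathcal W$, and hence so is $u\cap\mathcal W$. This is again a contradiction.
\end{proof}

\specialsection*{\bf Part II: Chain complexes over lamplighter groups}

From now on groups act on the right, so module maps are given by matrices acting
on the left. The variable $t$ is central. For a Laurent polynomial $z$ in $t$ we
write $v(z)$ for the lowest exponent occurring in $z$.

\section{Two elements of the group ring}

Let $p$ be an odd prime and let $L=(\Z/2)\wr\Z$, with lamp generator $\ell$ and
shift $s$. In $\F_p[L]$ put
\[
e=(1+\ell)/2,\qquad J=es,\qquad J^*=s^{-1}e .
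\]
A function $\chi:\Z\to\{0,1\}$ defines a representation of $\F_p[L]$ on
$\bigoplus_{j\in\Z}\F_pv_j$ by $sv_j=v_{j+1}$ and $ev_j=\chi(j)v_j$. We use only
those $\chi$ whose zeros are unbounded in both directions. Any finite pattern
occurs in such a $\chi$, so these representations form a faithful family.

Consecutive zeros $j<j'$ determine a \emph{block}, the span of
$v_j,\dots,v_{j'-1}$, of length $\nu=j'-j$. On a block, $J$ and $J^*$ are the
nilpotent forward and backward shifts. For any $\nu$, the projection onto the
blocks of length $\nu$ is given, for all $\chi$ at once, by a polynomial in the
idempotents $s^ies^{-i}$. Let $E_N\in\F_p[L]$ be the sum of these projections
over $\nu\le N$. It is an idempotent commuting with $J$ and $J^*$. Put
\begin{equation}\label{y}
y=(J-t)(J^*-t)\in\Lambda=\F_p[L][t,t^{-1}].
\end{equation}

\begin{lemma}\label{alg}
Let $N\ge1$ and $m\ge0$.
\begin{enumerate}
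\item[(a)] There is $\eta_N\in\Lambda$ with $y\eta_N=\eta_Ny=E_N$,
$\eta_NE_N=\eta_N$ and $v(\eta_N)\le-2N$.
\item[(b)] There is $a_N\in\Lambda$ commuting with $y$ such that
$b_N=1-y^{m+1}a_N$ satisfies $v(b_N)\ge0$ and $v(yb_N)\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a block of length $\nu$ we have $\det y=t^{2\nu}$ and
$y\equiv{\rm diag}(0,1,\dots,1)$ modulo $t$. By Hensel's lemma, over $\F_p[[t]]$
this matrix is conjugate to the direct sum of a matrix congruent to the identity
and a scalar. The scalar has valuation $2\nu$.

(a) As $JE_N$ and $J^*E_N$ are nilpotent, $yE_N$ has an inverse $\eta_N$ in the
ring $E_N\Lambda E_N$. On a block of length $N$ this inverse has an eigenvalue of
valuation $-2N$.

(b) Put $b=(1-y)^N(1-E_N)$. Then $v(b)\ge0$. The element $yb$ vanishes on blocks
of length at most $N$. On longer blocks it is divisible by $t^N$, by the above
splitting. Hence $v(yb)\ge N$. Since $E_N=y\eta_N$, we have $b=1-ya$ with $a$ a
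polynomial in $y$ and $\eta_N$, and $v(ya)\ge0$. Take $a_N=a^{m+1}$. Then
$b_N=b(1+ya+\dots+(ya)^m)$ has the required properties.
\end{proof}

The second element is used only in \S\ref{sec:last}.

\begin{lemma}\label{parity}
Let $z=(1+tJ)(J^*-t)$. For every $N$ there is $\zeta_N\in\Lambda$ with
$v(\zeta_N)\ge-1$ and $v(z\zeta_N-(1-e))\ge N$. However, $z\zeta=1-e$ has no
solution in $\F_p[\Gamma]((t))$ for any group $\Gamma\supset L$.
\end{lemma}

\begin{proof}
On a block $v_0,\dots,v_{\nu-1}$ the element $1-e$ is the projection onto $v_0$,
and $z$ is invertible over $\F_p((t))$. Direct substitution gives
\begin{equation}\label{sol}
z^{-1}v_0=\frac1{2t}\sum_{j<\nu}t^j\big((-1)^\nu-(-1)^j\big)v_j .
\end{equation}
Let $S_N\in\F_p[L]$ act as $(-1)^\nu$ on blocks of length $\nu\le N$ and as zero
on the others. Put
\[
\zeta_N=\frac1{2t}\sum_{j=0}^Nt^jJ^j\big(S_N-(-1)^j\big)(1-e).
\]
Then $z\zeta_N=1-e$ holds exactly on blocks of length at most $N$, and modulo
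$t^N$ on longer blocks.

An exact solution could be projected to one in $\F_p[L]((t))$. Its coefficient
of $t^{-1}$ lies in $\F_p[L]$, so the $(v_0,v_0)$ entry of this coefficient
depends on only finitely many values of $\chi$. By (\ref{sol}) this entry is
$((-1)^\nu-1)/2$ whenever a block of length $\nu$ starts at $0$. This is a
contradiction.
\end{proof}

\section{Realization of chain complexes}\label{sec:real}

Fix $m\ge0$. Put $q=m+5$ and choose a prime $p>q$ and an integer $n>q$.

Let $\Pi$ be a monoid. Let $(A,A_0)$ and $(Z,Y)$ be relative CW complexes with
cellular $\Pi$-actions and equivariant retractions $r:A\to A_0$, $r:Z\to Y$. Let
$j:A_0\to Y$ be equivariant. Call an equivariant cellular extension $f:A\to Z$ of
$j$ \emph{admissible} if $rf\simeq jr$ equivariantly rel $A_0$. Cells and
skeleta are always those of the relative complexes.

\begin{proposition}\label{real}
Suppose that $A$ is obtained from $A_0$ by attaching free orbits of cells
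$D^i\times\Pi$ with $3\le i\le n+q-2$. Suppose that $Y$ is $q$-connected, that
the cells of $(Z,Y)$ have dimension at least $n$, and that $H_*(Z,Y)$ is
$p$-primary torsion. Then every $\Z[\Pi]$-chain map
$\phi:C_*(A,A_0)\to C_*(Z,Y)$ is induced by an admissible map. Admissible maps
inducing chain homotopic maps are equivariantly homotopic rel $A_0$.
\end{proposition}

\begin{proof}
For $i\le n+q-1$ we have
\[
\pi_i(Z,Y)\cong\pi_i(Z/Y)\cong\pi_i^s(Z/Y)\cong H_i(Z,Y).
\]
The first isomorphism is homotopy excision \cite[Proposition 4.28]{H}, and the
second is the suspension theorem. The third follows from the Atiyah--Hirzebruch
spectral sequence, since for $0<k<2p-3$ the stable stem $\pi^s_k$ is finite of
order prime to $p$, by Serre's theorem. Now compare the homotopy and homology
sequences of the triple $(Z,Z^i,Y)$, using the Hurewicz isomorphism
$\pi_{i+1}(Z,Z^i)\cong H_{i+1}(Z,Z^i)$. We find that
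$\pi_i(Z^i,Y)\to H_i(Z^i,Y)$ is injective for $i\le n+q-2$. In this range an
element of $\pi_i(Z^i)$ is therefore determined by its images in $H_i(Z^i,Y)$
and $\pi_i(Y)$.

Suppose that $f$ and the homotopy $rf\simeq jr$ have been defined on $A^{i-1}$.
Let $\sigma$ be a basic $i$-cell with attaching map $\alpha$. Represent
$\phi(\sigma)\in C_i(Z,Y)\cong\pi_i(Z^i,Z^{i-1})$ by a disc. Its boundary and
$f\alpha$ have the same class $\partial\phi(\sigma)$ in $H_{i-1}(Z^{i-1},Y)$, and
both become null-homotopic under $r$. So they are homotopic in $Z^{i-1}$, and $f$
extends over $\sigma$ inducing $\phi(\sigma)$. After changing this extension by
an element of $\pi_i(Y)$, the homotopy $rf\simeq jr$ extends as well. We extend
both to the orbit of $\sigma$ by equivariance.

For two admissible maps $f_0,f_1$, apply the same argument to the cells
$\sigma\times[0,1]$. The chain homotopy prescribes their images, and a homotopy
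$rf_0\simeq rf_1$ rel $A_0$ plays the role of $jr$.
\end{proof}

Let $\Gamma$ be Houghton's group of those permutations of $q+2$ disjoint copies
of $\mathbf N$ which are eventually translations on each copy. It is finitely
presented and of type $FP_{q+1}$, see \cite[\S5]{Br}. Hence
$\Gamma=\pi_1(B_\Gamma)$ for a finite polyhedron $B_\Gamma$ with $q$-connected
universal cover. It contains $L$: identify the union of two copies of
$\mathbf N$ with $\Z$, and take for $\ell$ the transposition $(0\ 1)$ and for $s$
the translation by $2$. Put
\[
B_0=B_\Gamma\times T^m,\qquad B=B_0\times S^1,\qquad
G=\pi_1(B)=\Gamma\times\Z^m\times\langle t\rangle .
\]
Let $\xi(t)=-1$ and $\xi(\Gamma\times\Z^m)=0$. The monoid
$G_+=\{g;\ \xi(g)\le0\}$ acts on $B_+=\tilde B_0\times(-\infty,0]$. Put
$R=\F_p[G]$ and $R_+=\F_p[G_+]$. Below, $D$ and $D'$ denote finitely generated
free $R_+$-complexes concentrated in degrees $0,\dots,m+2$.

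\begin{definition}
A \emph{model} of $D$ in dimension $n$ is a space $X_+$ obtained from $B_+$ by
attaching finitely many free $G_+$-orbits of cells of dimensions
$n,\dots,n+m+3$, together with an equivariant retraction onto $B_+$ and a
$\Z[G_+]$-linear quasi-isomorphism $\theta:C_{n+*}(X_+,B_+)\to D$.
\end{definition}

Inverting $t$ gives a free $G$-complex $\tilde X=\bigcup_jt^{-j}X_+$. Its
quotient $X\supset B$ is a finite complex with fundamental group $G$, which we
also call a model. The height function $h$ is bounded above on $X_+$, and some
compact subset of $X_+$ maps onto $X$.

A chain map $D\to D'$ lifts to the cellular complexes of models, uniquely up to
homotopy. By Proposition \ref{real} it is \emph{realized} by an admissible map
$X_+\to X'_+$. By the same proposition with $\Pi=G$, chain maps which are
homotopic over $R$ give homotopic maps $X\to X'$.

\begin{lemma}\label{cones}
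Let $D\subset D'$ with $D'/D$ free and with zero differential. Thus $D'$ is the
mapping cone of a chain map $\delta$ from the desuspension of $D'/D$ to $D$. Any
model $X$ of $D$ extends to a model $X'$ of $D'$ by attaching finitely many
reduced cones simultaneously. If $\delta$ is divisible by $t^N$, their attaching
maps can be taken in $t^NX_+$.
\end{lemma}

\begin{proof}
For each basis element of $D'/D$, of degree $i$ say, wedge onto $B_+$ a free
orbit of copies of the Moore space $P=S^{n+i-1}\cup_pe^{n+i}$. The relative chain
complex of the result resolves the source of $\delta$. Realize $\delta$ by an
admissible map and attach cones along its restrictions to the Moore spaces. The
retraction extends by admissibility, and the new cellular complex is the mapping
cone of a lift of $\delta$. If $\delta=t^N\delta_0$, realize $\delta_0$ and
compose with $t^N$.
\end{proof}

In particular every $D$ has a model, built one degree at a time. Note that
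$X'-X$ is null-homotopic in $X'$.

\begin{lemma}\label{move}
Let $f:X\to X'$ realize $\phi:D\to D'$. Suppose that for every $N$ the map $\phi$
is homotopic over $R$ to $t^N\psi_N$, where $\psi_N$ is a chain map over $R_+$.
Then $f$ is weakly movable, by homotopies which on $B$ rotate the circle
monotonically.
\end{lemma}

\begin{proof}
Let $g$ realize $\psi_N$. As $t$ is central, $t^Ng:\tilde X\to\tilde X'$ is
equivariant. On $\tilde B$ the rotation of the circle is a homotopy from $t^N$ to
the identity. Extend it equivariantly to a homotopy from $t^Ng$ to a cellular map
$g'$ inducing the same relative chain map. The map $g'$ is admissible. Indeed,
$rt^Ng\simeq t^Nr$ rel $\tilde B$, and the maps $rg'$ and $r$ are obtained from
these two maps by extending the same homotopy on $\tilde B$.

By Proposition \ref{real}, $f\simeq g'\simeq t^Ng$ equivariantly. The integral
along the track of $x$ is $h(g(x))-N-h(f(x))$. We may take $x$ in a fixed compact
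subset of $X_+$. Since $g(x)\in X'_+$, the integral is at most $-N$ plus a
constant independent of $N$.
\end{proof}

\specialsection*{\bf Part III: Calculation of the invariants}

\section{Complexes with $\cat^1=2$ and large $\Cat$}

We keep the notation of \S\ref{sec:real}. Let $g_1,\dots,g_m$ be the basis of
$\Z^m$. Let $K$ be the exterior algebra over $R_+$ on generators
$\varepsilon_0,\dots,\varepsilon_m$ of degree one, with the Koszul differential
\begin{equation}\label{koszul}
\partial=y\,\partial',\qquad
\partial'=y^m\iota_0+\sum_{i=1}^m(g_i-1)\iota_i .
\end{equation}
Here $\iota_i$ is the contraction dual to $\varepsilon_i$, and $y$ is the element
(\ref{y}). The operator $a_N\varepsilon_0\wedge$ is a null-homotopy of
$y^{m+1}a_N$. Hence
\begin{equation}\label{bN}
b_N\simeq\id_K\quad\mbox{over }R .
\end{equation}
Let $X=X_m$ be a model of $K$, built one degree at a time.

\begin{theorem}\label{basic}
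For every $m\ge0$ one has $\ccat(X_m,\xi)\ge m+1$ and
\[
\cat(X_m,\xi)=1,\quad\cat^1(X_m,\xi)=2,\quad
\ccat^1(X_m,\xi)=\Cat(X_m,\xi)=m+2 .
\]
\end{theorem}

We state the lower bounds in a form which also applies to manifolds.

\begin{lemma}\label{lower}
Let $f:X\to M$ be a cellular map to a connected finite complex which induces an
isomorphism on $\pi_1$. Suppose that
$\theta:C_{n+*}(\tilde X)\to K\otimes_{R_+}R$ is homotopic to $\rho f_\#$ for some
$\Z[G]$-chain map $\rho$ defined on $C_{n+*}(\tilde M)$. Then
$\ccat(M,\xi)\ge m+1$, $\ccat^1(M,\xi)\ge m+2$ and $\cat^1(M,\xi)\ge2$.
\end{lemma}

\begin{proof}
Let $u_i\in H^1(G;\Z)$ be dual to $g_i$ and put $u=u_1\cup\dots\cup u_m$. A bar
denotes the quotient by $\Z^m$. Since $K$ is free over $\F_p[\Z^m]$, the homology
of $(\bar X_+,\bar B_+)$ with coefficients in a $\Z$-free $\Z[\Z^m]$-module is
computed by tensoring $K$ with this module. For the module $\Z$ we get the
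complex $\bar K$ over $\F_p[\Gamma][t]$ with differential $y^{m+1}\iota_0$. Up to
sign, $u_i\cap$ is the connecting map of the coefficient sequence
\[
0\to\Z\to\Z[g_i]/(g_i-1)^2\to\Z\to0 .
\]
By (\ref{koszul}) it is induced by $\pm y\iota_i$.

Let $w_N\in H_{n+m}(\bar X_+)$ be the class which is killed by the retraction and
is represented in $\bar K$ by the cycle $E_N\varepsilon_1\cdots\varepsilon_m$.
This cycle is the boundary of $\eta_N^{m+1}\varepsilon_0\cdots\varepsilon_m$ once
$t$ is inverted, so $w_N$ vanishes in $H_*(\bar X)$. The class $u\cap w_N$ is
represented in $\bar K$ by $\pm y^mE_N$.

The classes $f_*w_N$ lie below a fixed level of $\bar M$. Suppose that the
classes $u\cap f_*w_N$ are uniformly movable. Equivariant maps of finitely
generated free modules raise heights by a bounded amount. Applying $\rho$ and the
homotopy $\rho f_\#\simeq\theta$, we therefore find $C$ such that for every $N$
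there are equations
\[
y^mE_N=y^{m+1}\zeta+\zeta'
\]
with $v(\zeta)\ge-C$ and $v(\zeta')$ arbitrarily large. Multiplication by
$\eta_N^{m+1}$ gives $\eta_N=E_N\zeta+\eta_N^{m+1}\zeta'$. Hence
$v(\eta_N)\ge-C$ for all $N$, contrary to Lemma \ref{alg}(a). Now apply Theorem
\ref{estimate} to the set of classes $f_*w_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}]
The lower bounds follow from Lemma \ref{lower} with $f=\id$, and
$\cat(X,\xi)\ge1$ because $\Cat(X,\xi)\ne0$. Three upper bounds remain.

\smallskip\noindent\emph{Step 1: $\Cat(X,\xi)\le m+2$.}
The subcomplex $B$ is strongly movable by rotation, and $X$ is obtained from it
by $m+2$ applications of Lemma \ref{cones}. Apply Lemma \ref{layers}.

\smallskip\noindent\emph{Step 2: $\cat^1(X,\xi)\le2$.}
Let $K'$ be the mapping cylinder of $y:K\to K$, and let $i_0,i_1:K\to K'$ be the
inclusions of the source and the target. The quotient $K'/i_0K$ is the mapping
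cone of $y$. Its differential is
\begin{equation}\label{cone}
(x,x')\mapsto y\,(-\partial'x,\ x+\partial'x').
\end{equation}
The pairs $(-\partial'x,x)$ form a free summand with free quotient. The
differential vanishes on this summand and takes values in it. So two
applications of Lemma \ref{cones} extend $X$ to a model $X'$ of $K'$.

By (\ref{bN}) we have $i_0\simeq i_1y\simeq i_1yb_N$ over $R$, and $yb_N$ is
divisible by $t^N$. Hence $X$ is weakly movable in $X'$ by Lemma \ref{move}, and
$\cat^1(X',\xi)\le2$ by Lemma \ref{layers}. A map realizing $i_1$ is a homotopy
equivalence $X\to X'$, so the same bound holds for $X$.

\smallskip\noindent\emph{Step 3: $\cat(X,\xi)\le1$.}
Fix $N$ and let $K''$ be the module $K$ with differential $b_N\partial$.
Multiplication in degree $i$ by $b_N^{m+1-i}$ and by $b_N^i$ defines chain maps
$K\to K''$ and $K''\to K$ over $R_+$. By (\ref{bN}) their composite is homotopic
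to the identity over $R$.

As $b_N\partial$ is divisible by $t^N$, Lemma \ref{cones} gives a model $X''$ of
$K''$ all of whose cones are attached inside $t^NX''_+$. Realize the two chain
maps by $\alpha:X_+\to X''_+$ and $\beta:X''_+\to X_+$. Then
$\beta\alpha\simeq\id_X$.

Write each cone as $P\wedge[0,1]$, attached along $P\times0$. Let $Z\subset X''$
be the union of the upper halves $P\wedge[\frac12,1]$. It is a wedge of cones, so
it has a null-homotopic open neighborhood $U$.

We construct a $G_+$-homotopy $\sigma_\tau$ of $X''_+$ rel $B_+$ with
$\sigma_0=\id$, by induction over the cones. On a cone with attaching map
$\gamma$ put
\[
\sigma_\tau(x,\mu)=
\begin{cases}
\sigma_{\tau-2\mu}(\gamma(x)),&\mu\le\tau/2,\\
\big(x,(2\mu-\tau)/(2-\tau)\big),&\mu\ge\tau/2 .
\end{cases}
\]
Equivariant maps preserve $t^NX''_+$, so $\sigma_1$ maps all lower halves into
$t^NX''_+$. Compose $\sigma_1$ with an equivariant extension of the rotation
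which carries $B_+$ to $t^NB_+$. We get $\sigma\simeq\id$ which maps all points
of $X''_+$ lying over $X''-Z$ into $t^NX''_+$.

The open sets $\alpha^{-1}(U)$ and $F=\alpha^{-1}(X''-Z)$ cover $X$, and the
first is null-homotopic. The map $\beta\sigma\alpha$ is equivariantly homotopic
to the identity of $\tilde X$, and it sends the points of $X_+$ over $F$ into
$t^NX_+$. So $F$ is $(N-C)$-movable, with $C$ depending only on $X$.
\end{proof}

\section{The values of the three invariants}

\begin{theorem}\label{triples}
For any integers $1\le a\le b\le c$ with $b\ge2$ there are a connected finite
complex $X$ and a class $\xi\in H^1(X;\Z)$ with
\[
\cat(X,\xi)=a,\qquad\cat^1(X,\xi)=b,\qquad\Cat(X,\xi)=c .
\]
\end{theorem}

\begin{proof}
Let $Y_1,Y_2$ be connected finite complexes with primitive integral classes, and
join them by an arc. We claim that each of the three invariants of the result is
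the maximum of those of $Y_1$ and $Y_2$, if this maximum is positive. Each $Y_i$
is a retract compatibly with $\xi$, since the other complex maps to a loop of
period one in $Y_i$. This gives one inequality. Conversely, take covers
(\ref{cover}) of $Y_1$ and $Y_2$ with the same $k\ge1$. Extend their members a
little along the arc, unite corresponding members, and add the open arc to
$U_1$. The new $U_1$ is null-homotopic: contract its parts in $Y_1$ and $Y_2$
and extend the homotopy over the arc; the resulting map factors through a
forest. This proves the claim.

Theorem \ref{basic} realizes the triple $(1,2,c)$. It remains to realize
$(a,a,a)$ and $(1,b,b)$.

For the first we use Farber's example $T^a\vee S^1$, with $\xi$ dual to the
circle, see \cite{F2}. Lemma \ref{layers} gives $\Cat\le a$. In the infinite
cyclic cover, the cap product of one lifted torus with $a-1$ classes of degree
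one is a circle in this torus. It cannot be moved to infinity, so $\cat\ge a$ by
Corollary \ref{easy}.

For the second let $\Sigma$ be the orientable surface of genus two. On
$\Sigma^{b-1}$ take the sum of the pullbacks of a primitive class of $\Sigma$.
For a product of $k$ orientable surfaces of genus greater than one and a class
which is nonzero on each factor, $\cat=1$ by \cite[Theorem 17]{FS1} and
$\cat^1=k+1$ by \cite[Theorem 10]{FS}. So we need only show $\Cat\le b$.

Let $\Delta\subset\Sigma$ be a small open disc. Contract a larger disc to a
point, and then move its points along a loop of period $-1$, with a speed which
is $1$ on $\Delta$ and falls to $0$ on the boundary of the larger disc. This
gives a homotopy of $\id_\Sigma$, defined for $\tau\ge0$, whose integrals are
bounded above on $\Sigma$ and tend to $-\infty$ uniformly on $\Delta$. The
product of these homotopies moves strongly the set of points having some
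coordinate in $\Delta$. The complement of this set has a neighborhood homotopy
equivalent to a product of $b-1$ connected graphs, which has category at most
$b$.
\end{proof}

\section{Closed manifolds}\label{sec:man}

\begin{theorem}\label{manifold}
For every $m\ge0$ and all sufficiently large $d$ there are a closed connected
smooth $d$-manifold $M$ and $\xi\in H^1(M;\Z)$ with
\[
\cat^1(M,\xi)\le3,\qquad\ccat(M,\xi)\ge m+1,\qquad\Cat(M,\xi)\ge m+2 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the dual complex.}
The involution $g\mapsto g^{-1}$ of $R$ interchanges $J$ and $J^*$. It sends $y$
to $t^{-2}y'$, where
\[
y'=(1-tJ)(1-tJ^*)\in1+tR_+ .
\]
So over $R$ the dual of $K$ is isomorphic to the Koszul complex $D$ on
$y'^{\,m+1}$ and the $y'(g_i^{-1}-1)$. Place $D$ in degrees $1,\dots,m+2$, and
let $Y$ be a model of it in some dimension $n'>q$. The identity of $D$ is
homotopic to $(1-y'^{\,m+1})^N$, which is divisible by $t^N$. By Lemma
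\ref{move}, $(Y,B)$ satisfies the hypothesis on $(V,V_0)$ in Lemma \ref{glue}.

Let $Q$ be the desuspension of the mapping cone of $y':D\to D$. As in
(\ref{cone}), it is a direct sum of complexes $R_+\xrightarrow{y'}R_+$. We build
a model $Y_1$ of $Q$ as follows. For each summand, wedge a Moore space $P$ onto
$B$, and attach a cone on $P$ by a map $P\to B^{(1)}\vee P$. This map is the sum
of translates of $P$ prescribed by an integral lift of $y'$, joined to the base
point by edge paths. Let $Z\subset Y_1$ be the union of $B_0^{(1)}\times S^1$
with these Moore spaces and cones. Then
\[
Y_1=B\cup Z,\qquad B\cap Z=B_0^{(1)}\times S^1,\qquad\cat(Z)\le3 .
\]
The inequality follows from the filtration of $Z$ by a maximal tree, by
$B^{(1)}$ together with the Moore spaces, and by $Z$ itself.

Realize $Q\to D$ by a map $Y_1\to Y$ and replace $Y$ by its mapping cylinder rel
$B$. Up to homotopy equivalence rel $B$ we may assume that $Y$ is a polyhedron
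with subpolyhedra $B$, $Z$, $Y_1$. The projection
$C_*(\tilde Y,\tilde B)\to C_*(\tilde Y,\tilde Y_1)$ corresponds to $y':D\to D$.

\smallskip\noindent\emph{Step 2: the manifold.}
Embed $B_0$ in the interior of the cube $I^{d-1}$, and $I^{d-1}\times S^1$ in
$\R^d$. By general position the resulting embedding of $B$ extends to $Y$. Let
$W$ be a regular neighborhood of $Y$, and let $M=W\cup W'$ be its double. It is
smoothable, $\pi_1(M)=G$, and folding retracts $M$ onto $W'$.

For a subpolyhedron $S\subset Y$, Poincar\'e--Lefschetz duality with
coefficients in $\Z[G]$ gives a chain equivalence
\[
C_*(M-S,W')\simeq C^{d-*}(Y,S),
\]
natural in $S$. On finite free $R$-complexes the derived $\Z[G]$-dual is the
$R$-dual shifted by one degree. Hence for both $S=B$ and $S=Y_1$ the left side
resolves $K\otimes R$, shifted by $n=d-n'-m-3$. After adjusting one
identification by a power of $t$, the inclusion $M-Y_1\subset M-B$ corresponds
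to $y:K\to K$.

We take $d$ so large that $n>q$. Both pairs $(M-S,W')$ are $(n-1)$-connected, so
they may be replaced by relative CW complexes with cells of dimension at least
$n$. The universal cover of $W'$ is $q$-connected. Let $X$ be a model of $K$ in
dimension $n$. Proposition \ref{real} gives admissible maps
\[
f_0:X\to M-B,\qquad f_1:X\to M-Y_1
\]
which extend the inclusion of the mirror copy of $B$ in $W'$ and induce the above
equivalences. It also shows that $f_1\simeq f_0\hat y$ in $M$, where
$\hat y:X\to X$ realizes $y$.

Since $B$ is a retract of $Y$, the map $C_*(M-B,W')\to C_*(M,W')$ has a left
homotopy inverse. So Lemma \ref{lower} applies to $f_0$ and gives the lower
bounds.

\smallskip\noindent\emph{Step 3: the upper bound.}
By (\ref{bN}) and Lemma \ref{move}, $\hat y$ is weakly movable. Hence so is
$f_1:X\to M$. Together with the mirror copy of $Y$, the map $f_1$ defines a
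homotopy equivalence $X\cup_BY\to M-Y_1$. By Lemma \ref{glue} this map is weakly
movable in $M$. Thus every compact subset of $M-Y_1$ is weakly movable in $M$.

Now let $S$ be a compact subset of $M-Z$. Then $S\cap Y_1$ lies in
$S_0\times S^1$ for a compact set $S_0\subset B_0-B_0^{(1)}$. Choose a compact
polyhedral neighborhood $\Delta$ of $S_0$ in $I^{d-1}$ such that every component
meets $S_0$ and $\Delta\times S^1\subset W-Z$. The set
$A=S-{\rm Int}(\Delta\times S^1)$ is compact and misses $Y_1$. Choose a compact
polyhedron $\Delta_0\subset\Delta-B_0$ with
$A\cap(\Delta\times S^1)\subset\Delta_0\times S^1$.

The set $A\cup(\Delta_0\times S^1)$ still misses $Y_1$, so it is weakly movable.
Rotation shows that Lemma \ref{glue} applies to the pair
$(\Delta,\Delta_0)\times S^1$. Hence $A\cup(\Delta\times S^1)$ is weakly movable,
and so is its subset $S$.

Finally, cover $Z$ by three null-homotopic open subsets of $M$. Take for $F$ a
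neighborhood of the rest of $M$ whose closure misses $Z$.
\end{proof}

\section{Comparison of $\ccat^1(X,\xi)$ with $\Cat(X,\xi)$}\label{sec:last}

In Theorem \ref{basic} it is the lack of control that separates $\cat^1$ from
$\Cat$. We now show that control does not close the gap.

\begin{theorem}\label{last}
For every $k\ge1$ there are a connected finite complex $X$ and
$\xi\in H^1(X;\Z)$ with $\ccat^1(X,\xi)\le k+1$ and $\Cat(X,\xi)=2k+1$.
\end{theorem}

\begin{proof}
Take $B$, $G$, $p$ and $n$ as in \S\ref{sec:real} with $m=0$. Lift the elements
$z$ and $1-e$ of Lemma \ref{parity} to $\Z[G_+]$. Form $Y_+$ from $B_+$ and a
free orbit of $n$-spheres by attaching two orbits of $(n+1)$-cells, along the
multiples $p$ and $z$ of the basic sphere. Let $Y\supset B$ be the corresponding
finite complex. Let $\phi:S^n\to Y_+$ represent the multiple $1-e$ of the basic
sphere.

By Lemma \ref{parity}, for every $N$ the map $\phi$ is freely homotopic within
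$t^{-1}Y_+$ to a map into $t^NY_+$. As $t^{-1}Y_+$ is simply connected, we may let
the base point follow the rotation of $B$. Let $Y'\simeq Y$ be the reduced
mapping cylinder of $S^n\to Y$. We conclude that $B\vee S^n$ is $N$-movable in
$Y'$ for all $N$, with fixed control, by homotopies which preserve $B$.

Let $T$ be the $2k$-dimensional torus with its standard cells. Put
\[
X=(B\vee S^n)\times T\ \cup\ Y'\times T^{(k-1)},\qquad
A=B\times T\ \cup\ S^n\times T^{(k-1)} .
\]
The above homotopies, multiplied by the identity of $T$, move $A$ within $X$. The
cells of $X-A$ form two families, each of which makes a subcomplex together with
$A$. Those in $S^n\times T$ have dimensions $n+k,\dots,n+2k$. The others have
dimensions $n,\dots,n+k$. Attaching the two families in parallel, we get
$\ccat^1(X,\xi)\le k+1$ from Lemma \ref{layers}. The same lemma, applied to
$B\times T$, gives $\Cat(X,\xi)\le2k+1$.

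In the $G$-covering of $X$, the class of a lift of $S^n$ is the cap product of a
lift of $[S^n\times T]$ with $2k$ classes of degree one. If
$\Cat(X,\xi)\le2k$, this class bounds an infinite chain as in Corollary
\ref{easy}. Project to $\tilde Y$, pass to cellular chains relative to
$\tilde B$, and reduce modulo $p$. We obtain a solution of $z\zeta=1-e$ in
$\F_p[\Gamma]((t))$, contrary to Lemma \ref{parity}.
\end{proof}

Theorems \ref{basic} and \ref{last} give:

\begin{corollary}
Each of the differences $\ccat-\cat$, $\ccat^1-\cat^1$ and $\Cat-\ccat^1$ takes
arbitrarily large values on connected finite complexes.
\end{corollary}

\end{document}
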